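\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Bilinear superintegrability beyond monomial potentials,
and a classification of superintegrable polynomial matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilinear superintegrability of monomial matrix models in pure phase was conjectured
in arXiv:2310.02639 for partitions with trivial $r$-core. We prove a formula that
holds for all partitions and all matrix sizes, in a family of models built from an
arbitrary polynomial. Schur functions are replaced by factorial Schur functions with
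periodic nodes. The family includes every potential proportional to $T(x)^\ell$,
with $T$ a polynomial and $\ell\ge2$, on suitable closed contours. We then prove the
converse: no other polynomial potential, and no other closed contour, has factorized
averages of this form in any factorial Schur basis. For ordinary Schur functions
the complete list consists of the monomial pure phases and the potentials $(x^s-c)^2$.
\end{abstract}

\section{Introduction}

Exact answers at finite $N$ and finite coupling are rare in interacting matrix
models. When one is found, it is natural to ask how far it extends and where it
stops. This paper settles both questions for the content-product formulas of
one-matrix models with polynomial potential.

Our subject is bilinear superintegrability, found in the Gaussian model by Mironov and
Morozov \cite{MM}. It states that the average of a Schur function against an
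associated polynomial $K_\Delta$ is a skew Schur function at a special point, times
a product over boxes. For the potential $x^r$ on a star-shaped contour, single Schur
averages were computed in \cite{CHPS}. The exotic sizes $N$, where the partition
function vanishes, were treated in \cite{BP,P}. Chan, Mishnyakov, Popolitov and Tsybikov
\cite{CMPT} then observed a bilinear formula, which involves an unexpected
permutation of $r$-quotients. They left open its proof, its form for non-trivial
$r$-cores, and the exotic sizes. The recent paper \cite{DP} extends the Gaussian
formula to WLZZ models and still lists the explanation of this permutation as open.
Other developments deform the Vandermonde factor \cite{MMy,CM} or pass to
Wilson-type weights \cite{Mi}. To our knowledge, the only polynomial potentials
of degree above two for which such formulas were known are the monomials.

\textbf{The main results} are two theorems, stated in Section~\ref{sec:main}.
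Theorem~\ref{th:bil} is a bilinear formula for a family of models in which $x^r$
is replaced by an arbitrary polynomial. It has no restriction on cores or on $N$,
and its monomial point is the conjecture of \cite{CMPT}. The family contains
polynomial potentials with arbitrarily many free couplings.
Theorem~\ref{th:class} shows that these exhaust the superintegrable polynomial
models. It assumes only the linear formula, so for polynomial potentials linear
superintegrability implies the bilinear one.

Several of the tools are known. Splitting the moment determinant by residues
modulo $r$ is the orbifold construction of \cite{CHPS}. Writing $K_\Delta$ as a
determinant of one-variable polynomials, and replacing powers of $x$ by a Newton
basis, follows \cite{Mi}. Pulling orthogonal polynomials back along a polynomial
map is classical \cite{GVA}. The one-variable problem behind
Theorem~\ref{th:class} is of the type posed by Geronimus \cite{Ger} and solved for
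zero nodes by Chihara \cite{Chi}. Those works assume that no Hankel determinant
vanishes, which fails for every non-Gaussian model on our list.

Sections~\ref{sec:perm} and~\ref{sec:cores} describe the permutation and compare
with \cite{CMPT}. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the proofs.
For symmetric functions, cores and quotients we follow \cite{Mac}.

\section{Main statements}\label{sec:main}

A model is given by its one-eigenvalue integral, a linear functional $\LL$ on
$\mathbb C[x]$. Put
\[
\dav{F}_N=\frac1{N!}\,\LL^{\otimes N}\Big(F\prod_{i<j}(x_i-x_j)^2\Big),\qquad
Z_N=\dav{1}_N,\qquad Z_0=1 .
\]
We call $N$ \emph{regular} if $Z_N\ne0$, and then write $\av F_N=\dav F_N/Z_N$.
All partitions have at most $N$ rows. The \emph{beads} of $R$ are the
numbers $R_i+N-i$, $1\le i\le N$.

A sequence of \emph{nodes} $z=(z_0,z_1,\dots)$ defines the factorial Schur functions
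\[
S_R(x|z)=\frac{\det\phi_{R_i+N-i}(x_j)}{\prod_{i<j}(x_i-x_j)},\qquad
\phi_n(x)=\prod_{k<n}(x-z_k).
\]
For $z=0$ these are the Schur polynomials. The symbol $S_{R/Q}\{p^*\}$ always means
an ordinary skew Schur function at the times $p_k=p^*_k$. Given $p^*$ and box
weights $\rho_1,\rho_2,\dots$, set
\[
\Lambda^R=\prod_{(i,j)\in R}\rho_{N-i+j},\qquad \xi_n=\rho_1\cdots\rho_n,\qquad
H(w)=\sum_k h_kw^k=\exp\sum_k\frac{p^*_kw^k}{k},\qquad
G=\frac1H=\sum_k g_kw^k .
\]
Coefficients with negative index are zero. Let $D\phi_n=\rho_n\phi_{n-1}$,
$D\phi_0=0$, and $P_n=G(D)\phi_n$. The associated polynomials are
\begin{equation}\label{eq:K}
K_\Delta(x|z)=\frac{\det P_{\Delta_i+N-i}(x_j)}{\prod_{i<j}(x_i-x_j)}
=\sum_{Q\subset\Delta}\frac{\Lambda^\Delta}{\Lambda^Q}\,S_{\Delta/Q}\{-p^*\}\,S_Q(x|z).
\end{equation}
The second equality follows from the Cauchy--Binet and Jacobi--Trudi formulas.
At $z=0$ it says that
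$K_\Delta=\mathcal O^{-1}\exp(-\sum_k p^*_k\,\partial/\partial p_k)\,\mathcal O S_\Delta$,
where $\mathcal OS_R=\Lambda^RS_R$. This is the construction of \cite{CMPT}.

For a monic polynomial $Y$, define the push-forward
\[
(Y_*f)(y)=\sum_{Y(x)=y}\frac{f(x)}{Y'(x)}=[x^{-1}]\,\frac{f(x)}{Y(x)-y},
\]
where the last expression is expanded at $x=\infty$. It is a polynomial in $y$.

\medskip\noindent
\textbf{Family I.} Take $r\ge2$, $1\le a\le r$, $\alpha\notin\{0,-r,-2r,\dots\}$,
and arbitrary nodes of period $r$. Put $Y=\phi_r$, $A=\phi_a$, $B=Y/A$, and
\[
\LL(f)=\MM\big(Y_*(Bf)\big),\qquad
\MM(y^j)=\mu_j:=\alpha(\alpha+r)\cdots(\alpha+(j-1)r).
\]
For $\operatorname{Re}\alpha>0$ this is, up to normalization, the integral with
weight $B\,Y^{\alpha/r-1}e^{-Y/r}$ over the curve $Y^{-1}([0,\infty))$. The data are
\[
p^*_k=\delta_{k,r},\qquad
\rho_m=\begin{cases}m,& m\equiv0\\ 1,&\text{otherwise}\end{cases}\ \times\
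\begin{cases}m-a+\alpha,& m\equiv a\\ 1,&\text{otherwise}\end{cases}\pmod r .
\]
For $z=0$ and $\alpha=a$ we get the weight $e^{-x^r/r}$ on the star $C_{r,a}$ of
\cite{CHPS}, whose $k$-th moment vanishes unless $k\equiv a-1 \pmod r$. The value
$a=r$ is the $a=0$ of \cite{CMPT}.

More generally, let $T$ be any monic polynomial and take
\begin{equation}\label{eq:power}
A=T^{\ell'},\qquad B=T^{\ell-\ell'},\qquad 0<\ell'<\ell,\qquad \alpha=a .
\end{equation}
By the chain rule $Y_*=(t^\ell)_*\circ T_*$, and therefore
\[
\LL(f)\ \propto\ \int_{C_{\ell,\ell'}}(T_*f)(t)\,e^{-t^\ell/r}\,dt
=\int_{T^{-1}(C_{\ell,\ell'})}f(x)\,e^{-T(x)^\ell/r}\,dx .
\]
Here the potential is a polynomial and the contour is closed, meaning that it has
no finite endpoints.

\medskip\noindent
\textbf{Family II.} Take $s\ge1$, $c\in\mathbb C$, and arbitrary nodes of period $s$.
Put $Y=\phi_s$ and $\LL(f)=\MM(Y_*f)$, where $\MM$ is now the Gaussian average with
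mean $c$ and variance $s$. This is the potential $(Y-c)^2/2s$ on $Y^{-1}(\mathbb R)$.
The data are
\[
r=2s,\qquad a=s,\qquad p^*_k=c\,\delta_{k,s}+\delta_{k,2s},\qquad
\rho_m=m\ \text{ if } s\mid m,\qquad \rho_m=1\ \text{ otherwise}.
\]
As a model it is the case $\ell=2$, $T=Y-c$ of \eqref{eq:power}, but the basis is different.

\medskip
In both families, cut $\mathbb Z_{\ge0}$ into the \emph{blocks} $[rj,rj+a)$ and
$[rj+a,rj+r)$. Let $\pi$ be the involution that reverses every block. Let
$\pi_N(\Delta)$ be the partition whose beads are the $\pi$-images of the beads of
$\Delta$. Define
\[
\varepsilon_N(\Delta)=(-1)^{\#\{\text{pairs of beads of $\Delta$ in a common block}\}},
\qquad z^\vee_n=z_{\pi(n)},\qquad \Xi_N=\xi_0\xi_1\cdots\xi_{N-1}.
\]

\begin{theorem}\label{th:bil}
In Families I and II, for every $N\ge1$ and all partitions $\Delta$ and $R$,
\begin{equation}\label{eq:KS}
\boxed{\ \dav{K_\Delta(x|z^\vee)\,S_R(x|z)}_N
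=\Xi_N\,\varepsilon_N(\Delta)\;S_{R/\pi_N(\Delta)}\{p^*\}\;\Lambda^R\ }
\end{equation}
\begin{equation}\label{eq:KK}
\boxed{\ \dav{K_\Delta(x|z^\vee)\,K_R(x|z)}_N
=\Xi_N\,\varepsilon_N(\Delta)\;\delta_{R,\pi_N(\Delta)}\;\Lambda^R\ }
\end{equation}
\end{theorem}

We have $\pi_N(\emptyset)=\emptyset$ exactly when $N\equiv0$ or $a \pmod r$. So these
are the regular sizes, and for them $Z_N=\Xi_N\varepsilon_N(\emptyset)$. Taking
$\Delta=\emptyset$ gives
\begin{equation}\label{eq:SI}
\av{S_R(x|z)}_N=S_R\{p^*\}\prod_{(i,j)\in R}\rho_{N-i+j}
\qquad\text{for all regular $N$ and all $R$.}
\end{equation}

We call an arbitrary model \emph{superintegrable with nodes $z$} if \eqref{eq:SI}
holds for some sequences $\rho$ and $p^*$ independent of $N$. Nothing else is assumed
about $z$, $\rho$ or $p^*$. We say that $\LL\neq0$ \emph{has polynomial potential}
$V$, with $\deg V\ge2$, if
\begin{equation}\label{eq:pearson}
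\LL(f'-V'f)=0\qquad\text{for all } f\in\mathbb C[x].
\end{equation}
This covers the weight $e^{-V}$ on every linear combination of contours that join
sectors of decay.

\begin{theorem}\label{th:class}
A model with polynomial potential is superintegrable with nodes $z$ if and only if,
after rescaling $x$ and normalizing $\LL$, the pair $(\LL,z)$ belongs to Family II
or to the subfamily \eqref{eq:power} of Family I.
\end{theorem}

This has the following consequences.
\begin{itemize}
\item A polynomial potential is superintegrable for some closed contour and some
nodes if and only if it equals $T^\ell+\mathrm{const}$ for a polynomial $T$ and
some $\ell\ge2$. In prime degree only shifted monomials occur.
\item For ordinary Schur functions the list consists of the monomial pure phases and
the potentials $(x^s-c)^2/2s$ on the contour $x^s\in\mathbb R$.
\item For the potential $x^r/r$, no combination of two or more different stars
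$C_{r,a}$, $0<a<r$, is superintegrable, whatever the nodes. Indeed, $x^r+C$ has
simple roots for $C\ne0$, so $T$ must be a monomial.
\end{itemize}

\medskip\noindent
\textbf{Example.} Take $V=(x^2-c)^2/4$. The contour comes in along both imaginary
half-axes and goes out along both real ones. For even $N$ and any mass parameter $c$,
\[
\av{S_R}_N=S_R\{p_k=c\,\delta_{k,2}+\delta_{k,4}\}
\prod_{(i,j)\in R,\ j-i\text{ even}}(N-i+j).
\]
Expanding in hooks gives $\av{\tr X^2}=cN$ and $\av{\tr X^4}=N^2+c^2N$. This agrees
with the Ward identity $\av{\tr XV'(X)}=N^2$.

\section{The permutation operation $\pi_N$}\label{sec:perm}

The permutation has a simple origin. The blocks are the intervals between
consecutive regular sizes. On each block the form $\LL(fg)$ reduces to an
anti-triangular Hankel matrix (Section~\ref{sec:blocks}), so it pairs the first
degree with the last, the second with the next to last, and so on. In the Gaussian
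model all blocks have length one and nothing moves.

Let $N$ be regular and $b=N\bmod r$. Place the bead $n$ on the runner
$i=(n-N)\bmod r$. Since $\pi(n)\equiv a-1-n$, the runners are permuted by
\[
i\longmapsto r-1-i+a-2b \pmod r .
\]
If $\Delta$ has trivial $r$-core, two exchanged runners carry equally many beads.
Then $\pi_N$ only permutes the $r$-quotients, by the rule proposed in \cite{CMPT}.

The sign also takes a familiar form in this case. Up to a factor depending only on
$|\Delta|$ and $N$, the $r$-signature $\sigma_r(\Delta)$ is the sign of the permutation
that regroups the beads runner by runner. The map $\pi$ preserves the order within a
runner. It therefore acts on the regrouped list by a permutation that depends only
on the numbers of beads on the runners, and these are the same as for $\emptyset$.
Hence
\[
\varepsilon_N(\Delta)\,\varepsilon_N(\emptyset)=\sigma_r(\Delta)\,\sigma_r(\pi_N(\Delta)).
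\]
So at $z=0$, $\alpha=a$, dividing \eqref{eq:KS} and \eqref{eq:KK} by $Z_N$ gives the
two main formulas of \cite{CMPT}.

Two details should be noted. All powers of $r$ here are fixed by using the weight
$e^{-x^r/r}$. Also, the sign is the one in the double-$K$ formula of \cite{CMPT},
and the shortcut given for it in their Section~3 is not always equivalent. For
$r=3$, $a=1$, $b=0$ and quotient $(\emptyset,[2,2],\emptyset)$, the shortcut gives $-1$
and the correct sign is $+1$.

Finally, suppose $N=n+k$ lies strictly inside the block $[n,n+d)$. Then
$\pi_N(\emptyset)$ is the rectangle with $k$ rows of length $d-k$. This is the
rectangular core of the exotic sector \cite{BP,P}. Formula \eqref{eq:KS} extends
the averages found there from $\Delta=\emptyset$ to all $\Delta$.

\section{Double averages for non-trivial cores}\label{sec:cores}

By \eqref{eq:KK}, every $K_\Delta$ has exactly one partner, whatever its core, and
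the pair average factorizes. Since $\xi_n$ is constant on blocks and
$\Lambda^R=\prod_i\xi_{R_i+N-i}/\xi_{N-i}$, partners have equal $\Lambda$-factors,
as was guessed in \cite{CMPT}. They need not have the same number of boxes.

Take $z=0$, $r=3$, $a=\alpha=1$, and $N\ge6$ divisible by $3$. Then $\pi_N$ exchanges
$[2,2,1,1]$ with $[3,2,2,1,1]$, and
\[
\av{K_{[2,2,1,1]}K_{[3,2,2,1,1]}}=N^2(N+1)(N-2)(N-3).
\]
For the weight $e^{-x^3}$ this is multiplied by $3^{-5}$, which gives the value in \cite{CMPT}.

That paper also lists three averages with extra factors, which seem to contradict
\eqref{eq:KK}. To compare, invert \eqref{eq:K} and apply \eqref{eq:KS}:
\[
\av{S_QS_R}=\Lambda^Q\Lambda^R\sum_{\Delta}
\frac{\varepsilon_N(\Delta)\varepsilon_N(\emptyset)}{\Lambda^\Delta}\,
S_{Q/\Delta}\{p^*\}\,S_{R/\pi_N(\Delta)}\{p^*\}.
\]
The partitions $[7,2]$, $[4,2,2,1]$ and $[4,2,1,1,1]$ are each one rim hook away
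from the core $[4,2]$. The map $\pi_N$ fixes $[4,2]$ and $[7,2]$, with relative sign $-1$.
It exchanges the other two, with relative sign $+1$. Thus
\begin{align*}
\av{S_{[7,2]}S_{[7,2]}}&=-\Big(1+\tfrac19(N+4)(N+6)\Big)\Lambda^{[7,2]}
=-\tfrac19(N^2+10N+33)\Lambda^{[7,2]},\\
\av{S_{[4,2,2,1]}S_{[4,2,2,1]}}&=-\tfrac19(N-2)(N-3)\Lambda^{[4,2,2,1]},\\
\av{S_{[4,2,2,1]}S_{[4,2,1,1,1]}}&=\Big(1+\tfrac19(N-2)(N-3)\Big)\Lambda^{[4,2,2,1]}
=\tfrac19(N^2-5N+15)\Lambda^{[4,2,2,1]} .
\end{align*}
These are exactly the three expressions listed there. So they are double Schur
averages, and the extra factors disappear once the terms with $Q=[4,2]$ in
\eqref{eq:K} are included.

\section{Proof of the bilinear formula}\label{sec:proof1}

Write $\phi^\vee_n$ and $P^\vee_n$ for the polynomials built from $z^\vee$. The theorem
reduces to the one-eigenvalue identity
\begin{equation}\label{eq:one}
\LL(P^\vee_n\,\phi_m)=\xi_m\,h_{m-\pi(n)} .
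\end{equation}
Indeed, Andr\'eief's formula states that
$\frac1{N!}\LL^{\otimes N}(\det f_i(x_j)\det \tilde f_i(x_j))=\det\LL(f_i\tilde f_j)$.
Let $n_i$ and $m_j$ be the beads of $\Delta$ and $R$. Then the left side of
\eqref{eq:KS} equals $\prod_j\xi_{m_j}\cdot\det(h_{m_j-\pi(n_i)})$. The product is
$\Xi_N\Lambda^R$. Sorting the $\pi(n_i)$ in decreasing order gives the sign
$\varepsilon_N(\Delta)$ and leaves the Jacobi--Trudi determinant of
$S_{R/\pi_N(\Delta)}\{p^*\}$. Since $GH=1$, \eqref{eq:one} also implies
$\LL(P_n^\vee P_m)=\xi_m\delta_{m,\pi(n)}$, which gives \eqref{eq:KK} in the same way.

\subsection{Pairing within one period}

Consider Family I. For $0\le i<r$ put $\iota=0$ if $i<a$, and $\iota=1$ otherwise. We claim
\begin{equation}\label{eq:trace}
Y_*(B\,\phi_i^\vee\phi_k)=\delta_{k,\pi(i)}\,y^{\iota},\qquad 0\le i,k<r .
\end{equation}
We use $Y_*(Yf)=y\,Y_*f$, and $Y_*f=[x^{-1}](f/Y)$ when $\deg f\le2r-2$.

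If $i,k<a$, the left side is $[x^{-1}](\phi_i^\vee\phi_k/A)$. Here $\phi_k$ contains the
first $k$ linear factors of $A$, and $\phi_i^\vee$ contains the last $i$. The ratio is a
polynomial for $i+k\ge a$, and is $O(x^{-2})$ for $i+k\le a-2$. For $i+k=a-1$ the
coefficient is $1$.

If $i,k\ge a$, write $\phi_i^\vee=A\psi^\vee$ and $\phi_k=A\psi$. The left side is
$y\,[x^{-1}](\psi^\vee\psi/B)$, and the same argument applies to $B$.

In the remaining case $B\phi_i^\vee\phi_k=Yf$ with $\deg f\le r-2$, so the left side is
zero. This proves \eqref{eq:trace}.

\subsection{Summation over periods}

In Family I we have $\xi_{rj+i}=r^jj!\,\mu_{j+\iota}$ and $h_{rl}=1/(r^ll!)$.
So for $n=rj+i$,
\[
P_n^\vee=\phi_i^\vee\sum_{l=0}^j(-1)^l\binom jl\frac{\mu_{j+\iota}}{\mu_{j-l+\iota}}\,Y^{j-l}.
\]
By \eqref{eq:trace}, both sides of \eqref{eq:one} vanish unless $m=rk+\pi(i)$ for
some $k$. In that case
\[
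\LL(P_n^\vee\phi_m)=\mu_{j+\iota}\sum_{l=0}^j(-1)^l\binom jl u_k(j-l),\qquad
u_k(t)=\frac{\mu_{t+k+\iota}}{\mu_{t+\iota}} .
\]
The sum is the $j$-th forward difference of $u_k$ at $0$, and
$u_k(t+1)-u_k(t)=rk\,u_{k-1}(t+1)$. The result is therefore zero for $k<j$. For
$k\ge j$ it is
\[
r^j\frac{k!}{(k-j)!}\,\mu_{k+\iota}=\xi_m\,h_{r(k-j)} ,
\]
as required.

In Family II, the first case of \eqref{eq:trace} gives
$Y_*(\phi_i^\vee\phi_k)=\delta_{i+k,s-1}$ for $i,k<s$. On $\phi_i^\vee\,\mathbb C[Y]$
the operator $D^s$ acts as $s\,\partial_Y$. Hence $P^\vee_{sj+i}=\phi_i^\vee\,He_j(Y)$,
where $He_j=\exp(-c\,\partial_y-\frac s2\partial_y^2)\,y^j$ is the Hermite polynomial.
Gaussian integration by parts gives $\MM(He_jF)=s^j\MM(F^{(j)})$, and the moments are
$\MM(y^l)=s^ll!\,h_{sl}$. So $\MM(He_j\,y^k)=s^kk!\,h_{s(k-j)}$. As $\xi_{sk+i}=s^kk!$,
this is \eqref{eq:one}. \qed

\section{Proof of the classification}\label{sec:proof2}

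The ``if'' part is \eqref{eq:SI}. For the converse, assume \eqref{eq:SI} and
\eqref{eq:pearson}. We show that the $P_n$ obey a recurrence of bounded length,
deduce that $z$ is periodic and $\rho$ is linear on residue classes, and then read
off the model.

\subsection{Blocks}\label{sec:blocks}

We first derive the standard block structure of orthogonal polynomials with
vanishing Hankel determinants (see \cite{Dr}). Let $\PP_N$ be the space of
polynomials of degree less than $N$. Orthogonality refers to the form $\LL(fg)$,
which is non-degenerate on $\PP_N$ exactly when $N$ is regular. For such $N$ there
is a unique monic $\Pi_N\perp\PP_N$ of degree $N$. By \eqref{eq:pearson},
\begin{equation}\label{eq:der}
\LL(\Pi_N'f)=\LL(V'\Pi_Nf),\qquad f\in\PP_N .
\end{equation}

Let $d\ge1$ be the least integer with $\LL(x^{N+d-1}\Pi_N)\ne0$. It exists, and $d<\deg V$.
For $N\ge1$, if this failed, \eqref{eq:der} would give $\Pi'_N\perp\PP_N$, contradicting
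regularity. For $N=0$, the first $\deg V-1$ moments would vanish, and then
\eqref{eq:pearson} would give $\LL=0$.

The space $\Pi_N\PP_d$ is orthogonal to $\PP_N$. Its Gram matrix
$\LL(\Pi_N^2x^{i+j})$ is anti-triangular with non-zero antidiagonal. So the next
regular size is $N+d$. The regular sizes thus form an infinite sequence
$0=n_0<n_1<\cdots$ with gaps $d_k=n_{k+1}-n_k<\deg V$. In particular, the form is
non-degenerate on $\mathbb C[x]$.

For $k\ge1$, both $x^{d_k}\Pi_{n_k}$ and $\Pi_{n_{k-1}}$ are orthogonal to
$\PP_{n_k-1}$ but not to $x^{n_k-1}$. A combination of them is therefore orthogonal to
$\PP_{n_k}$, which gives
\begin{equation}\label{eq:three}
x^{d_k}\Pi_{n_k}\in\Pi_{n_{k+1}}+\Pi_{n_k}\PP_{d_k}+\lambda_k\Pi_{n_{k-1}},\qquad\lambda_k\ne0 .
\end{equation}
Running \eqref{eq:three} downwards to $\Pi_0=1$ shows that $\Pi_{n_k}$ and
$\Pi_{n_{k+1}}$ have no common root.

\subsection{Superintegrability for one eigenvalue}

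Fix a regular $N$ and consider two projections onto $\PP_N$: the orthogonal one, and
the one along $\operatorname{span}(P_n:n\ge N)$. Apply each to the polynomials
$\phi_{R_i+N-i}$ and take the determinant of the coefficients in the basis
$\phi_{N-1},\dots,\phi_0$. The first projection gives $\av{S_R}_N$, by Andr\'eief's
formula. The second gives $S_R\{p^*\}\Lambda^R$, by $\phi_m=H(D)P_m$ and
Jacobi--Trudi. As $R$ runs over hooks, these determinants are, up to sign, all
coefficients of the projections of $\phi_m$, $m\ge N$. So \eqref{eq:SI} forces the two
projections to agree:
\begin{equation}\label{eq:perp}
\PP_N^\perp=\operatorname{span}(P_n:n\ge N)\qquad\text{for regular }N .
\end{equation}
In particular $P_{n_k}=\Pi_{n_k}$, and the $P_n$ with $n_k\le n<n_{k+1}$ span
$\Pi_{n_k}\PP_{d_k}$. We need two further facts.

\emph{All $\rho_n$, $n\ge1$, are non-zero.} If $\rho_n=0$, then $\phi_n$ divides every $P_m$
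with $m\ge n$. This gives a common root of $\Pi_{n_k}$ and $\Pi_{n_{k+1}}$ for large $k$.

\emph{The series $G$ is not rational.} Suppose $G=G_1/G_2$ with polynomials of degree
at most $l$ and $G_1(0)=G_2(0)=1$. Take a regular $N>l$. For $n\ge N+l$, the polynomials
$G_1(D)\phi_n=G_2(D)P_n$ lie in $\PP_N^\perp$. They span a subspace of codimension $l$
in the ideal $\phi_N\mathbb C[x]$. Since $\dim\PP_N>l$, some non-zero $f\in\PP_N$ is
orthogonal to this whole ideal. Then $f\phi_N$ lies in the kernel of the form,
a contradiction.

\subsection{The data are exponential polynomials}

Put $\bar\phi_n=\phi_n/\xi_n$, $\bar P_n=P_n/\xi_n$, $\rho_0=0$ and $\zeta_m=z_{m-1}$.
We have $x\bar\phi_{m-1}=\rho_m\bar\phi_m+\zeta_m\bar\phi_{m-1}$. Together with
$\bar P_n=\sum_i g_i\bar\phi_{n-i}$ and $\bar\phi_n=\sum_i h_i\bar P_{n-i}$, this gives
\begin{equation}\label{eq:rec}
x\bar P_{m-1}=\sum_{k=0}^mJ_k(m)\bar P_{m-k},\qquad
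J_k(m)=\sum_{i}g_i\big(h_{k-i}\,\rho_{m-i}+h_{k-1-i}\,\zeta_{m-i}\big).
\end{equation}
Let $\omega(m)$ be the largest $k\le m$ with $J_k(m)\ne0$. By \eqref{eq:three} and \eqref{eq:perp},
\begin{equation}\label{eq:depth}
\omega(n_{k+1})=d_k+d_{k-1}\quad(k\ge1),\qquad\qquad
\omega(m)<d_k\quad(n_k<m<n_{k+1}).
\end{equation}
Hence $J_k(m)=0$ whenever $m\ge k>M:=2\deg V$.

Let $\gamma_k(t)=[w^k]\,G(tw)/G(w)$, and let $\tau$ be the shift $m\mapsto m-1$. The
vanishing of $J_k$ reads
\begin{equation}\label{eq:lin}
\big(\gamma_k(\tau)\rho+\gamma_{k-1}(\tau)\zeta\big)(m)=0,\qquad m\ge k>M .
\end{equation}
Some minor $\gamma_k\gamma_{l-1}-\gamma_l\gamma_{k-1}$ with $k,l>M$ is non-zero.
Otherwise there would be coprime polynomials $u(t),v(t)$ with
$u\gamma_k+v\gamma_{k-1}=0$ for all $k>M$. Setting $t=0$ would show that
$(u(0)+v(0)w)H(w)$ is a non-zero polynomial, making $G$ rational.

Elimination now shows that $\rho$ and $\zeta$ each obey a linear recurrence with constant
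coefficients for large $m$. So for large $m$ they are finite sums
\begin{equation}\label{eq:exp}
\rho_m=\sum_{q\ne0}u_q(m)\,q^m,\qquad \zeta_m=\sum_{q\ne0}v_q(m)\,q^m
\end{equation}
with polynomial $u_q$ and $v_q$.

In fact \eqref{eq:exp} holds for all $m\ge0$ for $\rho$, and all $m\ge1$ for $\zeta$. Its
right sides satisfy \eqref{eq:lin} for every $m$. So the finitely supported differences
$\hat\rho,\hat\zeta$ between the two sides satisfy \eqref{eq:lin} too. With $k=m-t$ this says
\[
\sum_jg_{m-j}\big(h_{j-t}\,\hat\rho_j+h_{j-t-1}\,\hat\zeta_j\big)=0,\qquad t\ge0,\quad m>M+t .
\]
Since $G$ is not rational, every bracket vanishes. Taking $j=t$ gives $\hat\rho=0$.
Then taking $j=t+1$ gives $\hat\zeta=0$.

\subsection{Only roots of unity occur}

Extend $\rho$ and $\zeta$ to all integers by \eqref{eq:exp}. Put $\theta=w\,\partial_w$ and
$W=-\theta G/G=\sum_k p^*_kw^k$. Then
\begin{equation}\label{eq:gen}
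\sum_kJ_k(m)w^k=\sum_q\frac{q^m}{G(w)}\big[u_q(m-\theta)+w\,v_q(m-\theta)\big]G(w/q)
\end{equation}
is a polynomial in $w$ of degree at most $M$. The sequences $m^jq^m$ are linearly
independent, so the coefficient of each of them is also a polynomial in $w$.

For each $q$ that occurs, write
$u_q(m)+wv_q(m)=L_q(w)m^{e_q}+L^-_q(w)m^{e_q-1}+\cdots$ with $L_q\ne0$, and put
$\Gamma_q=G(w/q)/G(w)$. The two leading coefficients in $m$ show that
\begin{equation}\label{eq:lead}
L_q\Gamma_q\in\mathbb C[w],\qquad\text{and}\qquad
\big(L_q^-+e_qL_q\,W(w/q)\big)\Gamma_q\in\mathbb C[w]\quad\text{if }e_q\ge1 .
\end{equation}
Let $e=\max_q e_q$.

Let $\eta(m)$ be the coefficient of $\bar P_{m-1}$ in $V'\bar P_m$. For large $m$ it is
a fixed polynomial in finitely many $J_k(m+j)$. By \eqref{eq:der} and \eqref{eq:perp}, the
projection of $V'P_N$ to $\PP_N$ is $P_N'$. Its leading coefficient gives the string equation
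\begin{equation}\label{eq:string}
\rho_N\,\eta(N)=N\qquad\text{for regular }N\ge1 .
\end{equation}
The gaps are less than $\deg V$, so
$\prod_{j=1}^{\deg V}\big(m+j-\rho_{m+j}\eta(m+j)\big)$ vanishes for all large $m$. If $e$
were $0$, this exponential polynomial would contain $m^{\deg V}$ with coefficient $1$.
Hence $e\ge1$. By \eqref{eq:lead}, $W$ and all the $\Gamma_q$ are rational.

Suppose that some $q$ is not a root of unity. The function $F=G'/G$ is rational and
regular at $0$. Moreover,
\[
q^{-1}F(w/q)-F(w)=\Gamma_q'/\Gamma_q
\]
has no polynomial part, and has only simple poles with integer residues. It follows
that $F$ has no polynomial part. It also follows that a multiple pole of $F$ at $w_0$,
or a pole with non-integer residue, forces another one at $qw_0$. This would give
infinitely many poles. So $F$ has only simple poles with integer residues, and $G$ is
rational, a contradiction.

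All $q$ are therefore roots of unity. In particular $\rho_n=O(n^e)$ and
$z_n=\beta_nn^e+O(n^{e-1})$, where $\beta_n$ is periodic.

\subsection{The Virasoro constraints bound the nodes}

We show that $\beta=0$. Let $\mathsf J$ be the matrix of multiplication by $x$ in the
basis $\bar P_n$. It is banded, with entries $O(n^e)$. For regular $N$, Andr\'eief's
formula and \eqref{eq:perp} give
$\av{\prod_if(x_i)}_N=\det(f(\mathsf J)_{nn'})_{n,n'<N}$. Expanding around $f=1$, we get
\[
\av{\tr X^k}=\sum_{n<N}(\mathsf J^k)_{nn},\qquad
\av{\tr X^i\tr X^j}=\av{\tr X^i}\av{\tr X^j}
+\sum_{n<N\le n'}(\mathsf J^i)_{nn'}(\mathsf J^j)_{n'n} .
\]
The second average is thus $O(N^{e(i+j)+2})$.

For the first, write $x^k\bar\phi_n=\sum_{l=0}^kt_l(n)\bar\phi_{n+l}$. Here
$t_0(n)=z_n^k$ and $t_l(n)=O(n^{ek})$, and we put $t_l(n)=0$ for $n<0$. Then
$(\mathsf J^k)_{nn}=\sum_{l,i}g_ih_{l-i}\,t_l(n-i)$. Since
$\sum_ig_ih_{l-i}=\delta_{l,0}$, the terms with $l>0$ cancel in the sum over $n$, up to
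boundary terms. Hence
\[
\av{\tr X^k}=\sum_{n<N}z_n^k+O(N^{ek})=\frac{\overline{\beta^k}}{ek+1}\,N^{ek+1}+O(N^{ek}),
\]
where the bar is the mean over a period.

Equation \eqref{eq:pearson} implies the Virasoro constraints
\[
\av{\tr X^kV'(X)}=\sum_{i+j=k-1}\av{\tr X^i\tr X^j}.
\]
Put $k'=k+\deg V-1$. The left side has leading term a non-zero multiple of
$\overline{\beta^{k'}}N^{ek'+1}$. The right side is $O(N^{e(k-1)+2})$, which is of lower
order because $e\deg V>1$. So $\overline{\beta^{k'}}=0$ for all large $k'$, and this
forces $\beta=0$. Thus $\deg v_q<e$ for every $q$.

\subsection{Linear growth and the pattern of blocks}

Take $q$ with $e_q=e$. Now $L_q$ is a non-zero constant, so $\Gamma_q$ is a polynomial.
The product of $\Gamma_q(w/q^j)$ over a period of $q$ is $1$, so $\Gamma_q=1$. By
\eqref{eq:lead}, $W$ is a polynomial. It is non-zero because $G\ne1$. Put
\[
r=\deg W,\qquad s=\gcd\{k:p^*_k\ne0\}.
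\]
For every $q$ that occurs, $\Gamma_q$ is both rational and the exponential of a
polynomial. So it equals $1$, and $q^s=1$.

On each residue class modulo $s$ we therefore have $\rho_m=u(m)$ and $\zeta_m=v(m)$,
with polynomials of degrees $\deg u\le e$ and $\deg v<e$. As $G$ is a series in $w^s$,
\eqref{eq:gen} becomes
\begin{equation}\label{eq:symbol}
\sum_kJ_k(m)w^k=\big[u(m-\theta+W)+w\,v(m-\theta+W)\big]\cdot1 .
\end{equation}
Its degree in $w$ is at most $re$. It equals $re$ if $r\ge2$ and $\deg u=e$.

Choose a class with $\deg u=e$. It contains infinitely many regular sizes. This is
clear if $s=1$. If $s\ge2$, then $r\ge2$, so $\omega(m)=re$ for large $m$ in the class.
By \eqref{eq:depth}, a large non-regular $m$ has $\omega(m)<d_k<\omega(n_{k+1})\le re$.
So all large $m$ in the class are regular.

On this class $\eta$ is a polynomial for large $m$, and \eqref{eq:string} gives
$u(m)\eta(m)=m$ identically. Hence $e=1$. It follows that $z$ has period $s$, and
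$\rho_m=\kappa_mm+\kappa'_m$ with $\kappa,\kappa'$ of period $s$. Equation
\eqref{eq:symbol} reduces to
\[
\sum_kJ_k(m)w^k=\rho_m+z_{m-1}w+\kappa_mW(w).
\]

Compare this with \eqref{eq:depth}. Since $\omega(n_{k+1})\ge2$ for $k\ge1$, we have $r\ge2$.
A large $m$ is regular exactly when $\kappa_m\ne0$. Also
\[
n_{k+1}-n_{k-1}=r\qquad\text{whenever } k\ge1 \text{ and } n_{k+1}\ge r .
\]
We have $\kappa_0\ne0$, because $\rho_0=0\ne\rho_s$. So the large regular sizes are those
congruent to $0$ or $a$ modulo $r$, for some $0<a<r$. Descending with the last
relation, the same holds for all regular sizes, and $n_1=a$. This set of residues has
period $s$, and $s$ divides $r$. Hence either $s=r$, or $s=a=r/2$.

\subsection{Identifying the model}

We have $\LL(P_n)=0$ for $n\ge a$ by \eqref{eq:perp}, and for $n\le a-2$ because $d_0=a$.
Normalize $\LL(P_{a-1})=1$. Then
\[
\LL(\phi_n)=h_{n-a+1}\,\xi_n/\xi_{a-1}.
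\]
Put $Y=\phi_s$, $A=\phi_a$ and $B=Y/A$. For $0\le i<s$, the moment $\LL(\phi_iY^j)$
vanishes unless $i=a-1$. By \eqref{eq:trace}, $Y_*(B\phi_i)=\delta_{i,a-1}$. Therefore
\[
\LL(f)=\MM\big(Y_*(Bf)\big),\qquad
\MM(y^j)=h_{sj}\,\rho_a\rho_{a+1}\cdots\rho_{a+sj-1}.
\]
Below we use the identity $Y_*(F')=\partial_y\,Y_*(Y'F)$. It holds because the derivative
of $F/(Y-y)$ has no $x^{-1}$ term.

\emph{Case $s=a=r/2$.} Here $B=1$, and $\MM(y^j)=\lambda^jj!\,h_{sj}$ for a constant
$\lambda\ne0$. Since $W=p_s^*w^s+p^*_{2s}w^{2s}$ with $p^*_{2s}\ne0$, these are Gaussian
moments with non-zero variance. Rescale $x$ to make the variance $s$, and call the mean
$c$. This is Family II. It satisfies \eqref{eq:pearson} with the potential
$(Y-c)^2/2s$, so by non-degeneracy $V$ is this potential, up to a constant.

\emph{Case $s=r$.} Here $W=p_r^*w^r$, and
\[
\frac{\MM(y^{j+1})}{\MM(y^j)}=\frac{p^*_r}{r(j+1)}\,\rho_{a+rj}\cdots\rho_{a+rj+r-1}
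=\lambda\,(j+\nu)
\]
with constants $\lambda\ne0$ and $\nu$. Indeed, $\rho_{r(j+1)}=\kappa_0r(j+1)$ cancels the
denominator, $\rho_{a+rj}$ is linear in $j$, and the other factors are constant. Rescale
$x$ to make $\lambda=r$. This is Family I with $\alpha=r\nu$.

It remains to impose \eqref{eq:pearson}. The moment recursion says that
$\MM\big((yU)'+(\nu-1)U-yU/r\big)=0$ for every polynomial $U$. Take $U=Y_*(BY'f)$, and
use the identity above with $F=YBf$. We get
\[
\LL\Big((Yf)'+\big(AB'+(\nu-1)Y'-YY'/r\big)f\Big)=0 .
\]
Subtract \eqref{eq:pearson} applied to $Yf$. By non-degeneracy,
\[
AB'+(\nu-1)Y'=Y\,(Y'/r-V').
\]
The left side has degree less than $r$, so both sides vanish. Thus $V'=Y'/r$ and
$\nu AB'=(1-\nu)A'B$. The leading coefficients give $\nu=a/r$, that is, $\alpha=a$.
Integrating then gives $B^a=A^{r-a}$. Write $a/r=\ell'/\ell$ in lowest terms. Unique
factorization yields $A=T^{\ell'}$ and $B=T^{\ell-\ell'}$ for a monic polynomial $T$. This is
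\eqref{eq:power}. \qed

\section{Conclusion}

The bilinear formula of \cite{CMPT} is the monomial point of the identity
\eqref{eq:KS}, which holds for all partitions and all $N$ in models built from an
arbitrary polynomial. Its permutation is the reversal of the blocks between
consecutive non-zero partition functions. Away from the monomial point the same
reversal acts on the nodes. Among polynomial potentials, superintegrability in the
sense of \eqref{eq:SI} occurs exactly for perfect powers, integrated over the preimage
of a star.

Several questions lie outside these results.
\begin{itemize}
\item Theorem~\ref{th:class} puts all eigenvalues on one arbitrary cycle. Is there an
analogue for the mixed phases of \cite{P}, where prescribed numbers of eigenvalues lie
on different cycles?
\item Family I contains logarithmic potentials. What is the classification when $V'$ is
rational, or when the box weights may depend on $N$, as in the Selberg integral?
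\item Do the nodes survive the Uglov deformation of \cite{MMy}?
\item The triple-$K$ averages of \cite{CMPT} are not treated here. How do they depend
on the nodes?
\end{itemize}

\end{document}
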